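# Conjugating automorphisms of graph products: a proof by skipping letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genevois and Martin proved that the conjugating automorphisms of a graph product of arbitrary groups are generated by local automorphisms and partial conjugations. We give a short proof of this theorem, and of its version for isomorphisms, using only the defining presentation. The one tool is an action of the group on itself: right multiplication, with certain letters skipped.

## 1. Introduction

### The theorem

Let $\Gamma$ be a finite simplicial graph with vertex set $V$, and let $(G_v)_{v\in V}$ be arbitrary groups, assumed non-trivial as in [GM]. The *graph product* $G$ is the free product of the $G_v$ modulo the relations $st=ts$, for $s\in G_v$ and $t\in G_w$ with $v,w$ adjacent. The *star* $\operatorname{st}(v)$ consists of $v$ and its neighbours.

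Let $H$ be a second graph product, with finite graph $\Delta$ and non-trivial vertex groups $H_t$.

- An isomorphism $G\to H$ is *conjugating* if it maps each $G_v$ onto a conjugate of a vertex group of $H$.
- It is *local* if it is induced by a graph isomorphism $\sigma\colon\Gamma\to\Delta$ and isomorphisms $G_v\to H_{\sigma(v)}$.
- Let $u\in V$, let $a\in G_u$, and let $\Lambda$ be a connected component of $\Gamma\setminus\operatorname{st}(u)$. The *partial conjugation* $(u,\Lambda,a)$ is the automorphism of $G$ that acts by $s\mapsto asa^{-1}$ on $G_v$ for $v\in\Lambda$, and by the identity on the other vertex groups.

Let $P\le \operatorname{Aut}(G)$ be the subgroup generated by the local automorphisms and the partial conjugations.

**Theorem** (Genevois–Martin [GM, Theorems A and 3.11]). *Every conjugating isomorphism $G\to H$ has the form $\theta\beta$, where $\theta\colon G\to H$ is local and $\beta\in P$. In particular, the group of conjugating automorphisms of $G$ is exactly $P$.*

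### Previous work

The result goes back to Fouxe-Rabinovitch [FR] for free products, to Laurence [La] for right-angled Artin groups, and to Mühlherr [Mü] for right-angled Coxeter groups. See [CG, Proposition 5.3] for cyclic vertex groups. Free groups and free products can also be treated by Stallings folds [Wa, Ly].

For arbitrary graphs and vertex groups, the only proof I know is that of [GM], where the theorem is the central result. That proof starts from Green's normal form theorem [Gr] and develops the quasi-median geometry of a Cayley graph of $G$: hyperplanes, sectors, projections and rotative stabilisers. It then proves a ping-pong lemma and identifies the transversality graph algebraically.

Recently, Paolini and Rabideau [PR] used the theorem of [GM] as the input for a topological version over infinite graphs. As reported there, Escalier and Horbez [EH] give generators of the full automorphism group under additional assumptions on the decomposition.

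### What is new

The contribution is the proof. It uses no normal form, no geometry and no ping-pong, and it relies on no cited result.

As in [La] and [GM], we shorten the conjugating elements by composing with partial conjugations. The difficulty is to show that a shortening always exists. The new argument for this is Step 1 in Section 3. If no letter of a conjugator can be skipped, then the images of all the vertex groups fix the point $1$ in an explicit action of $G$. Hence $G$ fixes that point, which forces every conjugator to be trivial. The same construction gives the shorter conjugators and the one fact about commuting subgroups that we need.

Completing a partial action by loops is in the spirit of Stallings [St], of the canonical completion of Haglund and Wise [HW], and of the completions of Dani and Levcovitz [DL]. Lemma 2(a) is an analogue of the strong exchange condition for Coxeter groups. Lemma 3 is known (see [GM, Proposition 3.7 and Lemma 2.13]) and is reproved here.

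## 2. Skipping letters

Killing all vertex groups except $G_v$ gives a retraction $\rho_v\colon G\to G_v$. So the vertex groups embed in $G$, and distinct ones intersect trivially and are not conjugate.

A *letter* is a non-trivial element of a vertex group. Let $|g|$ be the least number of letters in a word representing $g$. Put
$$S_v=\langle G_w : w\in\operatorname{st}(v)\rangle .$$
This subgroup normalises $G_v$.

A *marking* assigns to each vertex $v$ a set $C_v\subseteq G$ that is either empty or a left coset of $S_v$. Given a marking, define, for $x\in G$ and $s\in G_v$,
$$
x*s=\begin{cases} x & \text{if } x\in C_v \quad(\text{we say that } s \text{ is skipped at } x),\\ xs & \text{if } x\notin C_v.\end{cases}
$$

**Lemma 1.** *This rule extends to a right action of the group $G$ on the set $G$.*

*Proof.* Right multiplication by $S_v$ preserves $C_v$ and its complement. So the rule defines an action of each $G_v$.

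Let $v,w$ be adjacent, $s\in G_v$ and $t\in G_w$. Both $s$ and $t$ lie in $S_v\cap S_w$, so applying one of them does not change whether the other is skipped. Since $st=ts$, we get $(x*s)*t=(x*t)*s$. Thus the defining relations of $G$ hold. ∎

To compute $x*h$, we *read* any word for $h$ *from* $x$, applying its letters one at a time. The result is $x$ times the product, in order, of the letters that were not skipped.

**Lemma 2.** *Let $R=gG_vg^{-1}$, and let $*$ be the action in which $C_v=gS_v$ and all other $C_w$ are empty. For all $x,h\in G$:*

*(a) $x*h\in Rxh$;*

*(b) if $xhx^{-1}\in R$, then $x*h=x$.*

*Proof.* (a) If a letter $s$ is skipped at $y$, then $s\in G_v$ and $y\in gS_v$. So $ysy^{-1}\in R$, and $y\in Rys$. Hence $y*s\in Rys$ for every $y$ and every letter $s$, skipped or not. Now induct on $|h|$.

(b) Put $k=x^{-1}g$. By (a), $x*k\in Rg=gG_v\subseteq C_v$, so $G_v$ fixes $x*k$. Therefore $kG_vk^{-1}=x^{-1}Rx$ fixes $x$. ∎

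**Lemma 3.** *If $R=gG_vg^{-1}$ and $R'=g'G_wg'^{-1}$ commute elementwise, then $w\in\operatorname{st}(v)$ and $gS_v\cap g'S_w\neq\emptyset$.*

*Proof.* Let $*$ and $*'$ be the actions of Lemma 2 for $(g,v)$ and $(g',w)$. Choose $b\in R'\setminus\{1\}$ and a letter $s\in G_v$.

We have $(bg)s(bg)^{-1}=gsg^{-1}\in R$. By Lemma 2(b), the action $*$ skips $s$ at $bg$, so $bg\in gS_v$. Thus $h=g^{-1}bg$ is represented by a word in letters from the groups $G_t$, $t\in\operatorname{st}(v)$.

Read this word from $g$ using $*'$. Every point visited lies in $gS_v$. Since $ghg^{-1}=b\in R'$, Lemma 2(b) gives $g*'h=g\neq gh$, so some letter is skipped. That letter lies in $G_w$, so $w\in\operatorname{st}(v)$. The point at which it is skipped lies in $gS_v\cap g'S_w$. ∎

## 3. Proof of the theorem

**Proposition 4.** *Let $\varphi\colon G\to G$ be a surjective homomorphism. Suppose there are elements $g_v\in G$ such that*
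$$\varphi(s)=g_v\,s\,g_v^{-1}\qquad\text{for all } v\in V,\ s\in G_v .$$
*Then $\varphi\in P$.*

*Proof.* We induct on $N=\sum_v|g_v|$. If $N=0$, then $\varphi$ is the identity. Suppose $N>0$.

Fix a shortest word for each $g_v$, and put $C_v=g_vS_v$. Let $*$ be the action given by this marking. For $u\in V$, let $*_u$ be the action in which only $C_u$ is marked, so that only letters of $G_u$ can be skipped.

**Step 1: some letter can be deleted.** Read each of the chosen words from $1$ using $*$. Suppose no letter is skipped. Then $1*g_v=g_v$ for every $v$. This point lies in $C_v$, so $G_v$ fixes it. Hence $g_vG_vg_v^{-1}=\varphi(G_v)$ fixes $1$. These subgroups generate $G$, so $G$ fixes $1$. But then $g_v=1*g_v=1$ for every $v$, contrary to $N>0$.

So some word has a skipped letter. Let $u$ be the vertex whose group contains the first skipped letter of that word. The action $*_u$ reads the word in the same way up to and including that letter, so it skips the letter too. Put
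$$g'_v=1*_u g_v\qquad(v\in V).$$
Each $g'_v$ is obtained by deleting letters from the chosen word for $g_v$, and at least one letter is deleted in total. Hence $\sum_v|g'_v|<N$.

**Step 2: the deletion is realised by an element of $P$.** By Lemma 2(a), there are elements $a_v\in G_u$ with
$$g'_v=\varphi(a_v)\,g_v\qquad (v\in V).$$

Let $v\notin\operatorname{st}(u)$. Then $S_v$ is generated by vertex groups other than $G_u$, so under $*_u$ it acts by ordinary right multiplication. For every $x=g_vh\in C_v$, with $h\in S_v$, we therefore have
$$1*_u x=g'_v\,h=\varphi(a_v)\,x. \tag{1}$$

Now let $v,w\notin\operatorname{st}(u)$ be adjacent. The groups $\varphi(G_v)$ and $\varphi(G_w)$ commute, so Lemma 3 gives a point $x\in C_v\cap C_w$. By (1), $\varphi(a_v)=\varphi(a_w)$. Since $\varphi$ is injective on $G_u$, we get $a_v=a_w$. Thus $a_v$ takes a constant value $a_\Lambda$ on each component $\Lambda$ of $\Gamma\setminus\operatorname{st}(u)$.

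Let $\lambda$ be the local automorphism that acts by $s\mapsto a_usa_u^{-1}$ on $G_u$ and by the identity on the other vertex groups. Put
$$\alpha=\Big(\prod_\Lambda\,(u,\Lambda,a_\Lambda)\Big)\circ\lambda\ \in P .$$
Then $\alpha(s)=a_vsa_v^{-1}$ for all $v\in V$ and $s\in G_v$. Indeed, this holds by construction if $v=u$ or $v\notin\operatorname{st}(u)$, and both sides equal $s$ if $v$ is adjacent to $u$. Consequently
$$\varphi\alpha(s)=\varphi(a_v)\,g_v\,s\,g_v^{-1}\,\varphi(a_v)^{-1}=g'_v\,s\,g_v'^{-1}\qquad(s\in G_v).$$
The map $\varphi\alpha$ is surjective, so $\varphi\alpha\in P$ by Step 1 and induction. Hence $\varphi\in P$. ∎

*Proof of the Theorem.* Let $\varphi\colon G\to H$ be an isomorphism with $\varphi(G_v)=h_vH_{\sigma(v)}h_v^{-1}$ for all $v\in V$.

The map $\sigma$ is injective, because distinct vertex groups of $G$ are not conjugate. It is surjective, because for a vertex $t$ outside its image the retraction $H\to H_t$ would kill $\varphi(G)=H$.

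If $v,w$ are adjacent, then conjugates of $H_{\sigma(v)}$ and $H_{\sigma(w)}$ commute, so $\sigma(v),\sigma(w)$ are adjacent by Lemma 3. The converse follows in the same way from $\varphi^{-1}$, which maps $H_{\sigma(v)}$ onto a conjugate of $G_v$. So $\sigma$ is a graph isomorphism.

The isomorphisms $G_v\to H_{\sigma(v)}$ given by $s\mapsto h_v^{-1}\varphi(s)h_v$ therefore define a local isomorphism $\theta\colon G\to H$. The automorphism $\beta=\theta^{-1}\varphi$ satisfies the hypothesis of Proposition 4 with $g_v=\theta^{-1}(h_v)$. Hence $\beta\in P$, and $\varphi=\theta\beta$.

Taking $H=G$ shows that every conjugating automorphism lies in $P$. Conversely, the generators of $P$ and their inverses are conjugating, and so is any composition of conjugating automorphisms. ∎

## 4. Remarks

**What the proof also gives.** Proposition 4 assumes only surjectivity, so the injectivity of $\varphi$ is part of its conclusion.

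In Step 2, if $a_v\neq1$ then $g'_v\ne g_v$, so a letter was deleted and $|g'_v|<|g_v|$. The number of non-trivial partial conjugations in $\alpha$ is thus at most the drop in $N$. So the resulting factorisation of $\varphi$ contains at most $\sum_v|g_v|$ non-trivial partial conjugations.

Also, $g_v=1$ forces $g'_v=a_v=1$. So every factor other than a trivial one may be kept as it is, and all factors are the identity on each $G_v$ with $g_v=1$.

**Comparison with [GM].** The cosets $gS_v$ are the carriers of the hyperplanes of [GM], and the action $*$ replaces the edges of the marked hyperplanes by loops. We never need to know that hyperplanes separate the Cayley graph, that carriers are convex, or how the sectors of two hyperplanes are nested.

Step 1 replaces the ping-pong argument of [GM, Lemma 2.25 and Claim 3.14]. That argument controls all reduced words in the groups $\varphi(G_v)$, using the relative positions of the sectors. Here each $\varphi(G_v)$ is examined separately, and the conclusion follows because a point stabiliser is a subgroup.
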